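\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\bigskip\noindent{\bf Step #1}\ \ }

\begin{document}
\title{Point-finite tilings of Banach spaces\\ with tiles of controlled size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchese and Zanco tiled every Banach space by bounded convex bodies so that no point lies in more than two tiles. We show that, in addition, each tile can be made to contain a ball of radius 1. If the space has an equivalent locally uniformly rotund norm, the diameters of the tiles can instead be bounded from above.

In an infinite-dimensional separable Banach space no tiling of finite order satisfies both bounds. A point-finite tiling can satisfy both: we construct one in $\ell_2$ and in every separable Banach space whose bidual fails the Radon--Nikod\'ym property, for instance in $\ell_1$, $L_1[0,1]$ and $C[0,1]$.
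\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: 46B20, 46B22, 52A07, 52C22.

\noindent{\it Key words and phrases}: point-finite coverings, normal tilings, convex bodies.

\section{Introduction, notation, main statements}

All Banach spaces in this paper are real and nontrivial. A {\it CCB body} is a closed convex bounded set with nonempty interior. A {\it tiling} of a Banach space $X$ is a family of CCB bodies, the {\it tiles}, which cover $X$ and are {\it non-overlapping}, i.e.\ have pairwise disjoint interiors. A family of sets is {\it point-finite} if each point lies in only finitely many of its members, and it has {\it order} at most $m$ if each point lies in at most $m$ of them. We write ``order 2'' for ``order at most 2''. A tiling is {\it normal} if there are $r,R>0$ such that each tile contains a ball of radius $r$ and has diameter at most $R$.

\medskip

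H. H. Corson \cite{C} proved that an infinite-dimensional reflexive space has no locally finite covering by bounded convex sets, and asked about point-finite coverings. A. Marchese and C. Zanco \cite{MZ} answered by constructing a tiling of order 2 in every Banach space. As they point out, their tiles are uniformly bounded neither from below nor from above.

Several results on the size of the tiles are available if nothing is asked about the order. V. P. Fonf, A. Pezzotta and C. Zanco \cite{FPZ} tiled every normed space by bodies containing balls of a fixed radius. Fonf and J. Lindenstrauss \cite[Prop.~2.8]{FL} obtained tiles of uniformly bounded diameter in spaces with the Radon--Nikod\'ym property (RNP); the closing remark of \cite{MZ} suggests how to combine this with order 2. Normal tilings are much harder to find. The spaces $c_0(\Gamma)$ and $\ell_\infty(\Gamma)$ are tiled by cubes, V. Klee \cite{K} tiled some non-separable spaces $\ell_1(\Gamma)$ by pairwise disjoint unit balls, and D. Preiss \cite{P} found a normal tiling of $\ell_2$. See \cite{DRS} for non-separable Hilbert spaces and \cite{DDRS} for locally finite tilings. R. Deville with M. Garc\'{\i}a-Bravo \cite{DG} and with M. Jim\'enez-Sevilla \cite{DJ} extended Preiss' theorem to all separable spaces, but with star-shaped tiles. The problem for convex tiles is left open in those papers.

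\medskip

Our purpose is to find out how much control of the size is compatible with point-finiteness. The first result contains both the theorem of \cite{MZ} and the existence theorem of \cite{FPZ} for Banach spaces.

\bigskip
\noindent{\bf Theorem 1}\ \ {\it Every Banach space admits a tiling of order 2 in which each tile contains a ball of radius 1.}
\bigskip

The opposite bound can be obtained far beyond the RNP. Recall that separable spaces, and more generally weakly compactly generated ones, have an equivalent locally uniformly rotund (LUR) norm; see \cite{DGZ}.

\bigskip
\noindent{\bf Theorem 2}\ \ {\it If a Banach space has an equivalent LUR norm, then for every $\varepsilon>0$ it admits a tiling of order 2 in which each tile has diameter at most $\varepsilon$.}
\bigskip

The statement one would like to have next is that every Banach space admits a normal tiling of order 2. This is false, and so is its version for any finite order.

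\bigskip
\noindent{\bf Theorem 3}\ \ {\it Let $\tau$ be a tiling of order at most $m$ of a separable Banach space $X$. Assume that, for some $\delta>0$, each $T\in\tau$ contains a ball of radius $\delta\diam T$. Then $\dim X\le m$. In particular, an infinite-dimensional separable Banach space has no normal tiling of finite order.}
\bigskip

Klee's tiling shows that separability cannot be dropped here. What Theorem 3 still allows is point-finiteness, and this can be achieved in a large class of spaces.

\bigskip
\noindent{\bf Theorem 4}\ \ {\it Let $X$ be a separable Banach space. Assume that

{\rm (i)} $X^*$ has a separable subspace whose dual is non-separable, or

{\rm (ii)} $X=\ell_2$.

\noindent Then $X$ admits a point-finite tiling in which each tile contains a ball of radius 1 and has diameter at most $15000$.}
\bigskip

By the characterization of dual spaces with the RNP (see \cite{St}), condition (i) means that $X^{**}$ fails the RNP. So it holds if $X$ fails the RNP, and also if $X$ contains $c_0$ or $\ell_1$. In particular it holds in every non-reflexive space with an unconditional basis and in every non-reflexive Banach lattice. We know of no earlier normal tiling by convex bodies, point-finite or not, of $\ell_1$, $L_1[0,1]$ or $C[0,1]$. Case (ii) answers Corson's question in Hilbert space with tiles as uniform as those of Preiss.

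\medskip

Several ideas are borrowed. The slicing procedure described below and the system of functionals in Section 2 come from \cite{FPZ}. Cutting a convex set with one missing face into slabs that accumulate at that face is A. H. Stone's device, as used in \cite{MZ}. Removing small slices is the method of \cite{FL}. Baire's theorem is applied to the singular points of a covering in \cite{DRSS}. The partition of $\ell_2$ in Section 5 is a variant of Preiss' construction (see also \cite{DG}). The main new ingredients are slabs that fan out, in Theorem 1, and cuts that leave an open cone of fixed aperture on both sides, in Theorem 4.

\medskip

We write $B(x,r)$ for closed balls, and $B_X$, $S_X$ for the unit ball and sphere. Affine functions are always continuous, and $\varphi'$ is the linear part of $\varphi$. A {\it half-open body} is a set with nonempty interior of the form
$$F\cap\{\varphi_1>0\}\cap\dots\cap\{\varphi_k>0\},$$
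where $F$ is closed and convex, $k\ge0$, and the $\varphi_i$ are affine. To {\it slice} a set $K$ by a well-ordered family $(\varphi_\alpha)$ of affine functions is to write $K$ as the disjoint union of the {\it core} $K\cap\bigcap_\alpha\{\varphi_\alpha\le0\}$ and the {\it pieces}
$$K\cap\bigcap_{\beta<\alpha}\{\varphi_\beta\le0\}\cap\{\varphi_\alpha>0\}.$$
Empty sets are always discarded.

\section{Proof of Theorem 1}

The case $\dim X=1$ is trivial, so let $\dim X\ge2$. Call a subset of $X$ {\it good} if it is the union of a non-overlapping family of order 2 of CCB bodies, each containing a ball of radius 1. A disjoint union of good sets is good. We have to show that $X$ is good.

Say that $w$ is an {\it inner direction} of a nonempty closed convex set $F$ if $F+v\subset F$ for all $v$ near $w$. In that case, for $x\in F$, we have $B(x+\lambda w,1)\subset F$ for all large $\lambda$.

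A {\it wedge with height $h$} is a set $K=F\cap\{\varphi>0\}$, where $F$ is nonempty, closed and convex, $h$ and $\varphi$ are affine, and:

\smallskip
(a) $h\ge1$ on $F$, and $F\cap\{h\le c\}$ is bounded for every $c$;

(b) there is $s>0$ such that, for every $\sigma\in(0,s)$, some inner direction $w$ of $F$ satisfies $h'(w)=1$ and $\varphi'(w)=\sigma$.

\step{1} {\it Let $K$ be a wedge with height $h$ and let $N\ge1$. Then $K$ is the disjoint union of a good set containing $K\cap\{h\le N\}$ and of wedges with height $h$.}

\smallskip
Put $s_j=2^{-j}s$ for $j\ge0$, and
$$G_1=F\cap\{\varphi\ge s_1h\},\qquad G_j=F\cap\{s_jh\le\varphi\le s_{j-1}h\}\quad(j\ge2).$$
These closed convex sets have union $K$. Only consecutive ones can meet, and $G_j\cap G_{j+1}$ lies in the hyperplane $\{\varphi=s_jh\}$. Going far enough in the direction given by (b) for some $\sigma\in(s_j,s_{j-1})$, we find a ball $B_j\subset G_j$ of radius 1.

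For $m\ge1$ choose $a_m>0$ so large that
$$\chi_m=\varphi-s_mh-a_m$$
is non-positive on the bounded set $(F\cap\{h\le N\})\cup B_1\cup\dots\cup B_m$. For $j>m$ we have $\varphi\le s_mh$ on $G_j$. Hence $\chi_m\le0$ on every $B_j$.

Slice $K$ by $(\chi_m)_{m\ge1}$. The core $C$ contains $K\cap\{h\le N\}$. Each set $C\cap G_j=G_j\cap\bigcap_m\{\chi_m\le0\}$ is closed and convex and contains $B_j$. It is bounded by (a), because on it
$$s_jh\le\varphi\le s_{j+1}h+a_{j+1},$$
which bounds $h$. So $C$ is good.

On $F$ the inequality $\chi_m>0$ implies $\varphi>0$. Therefore the $m$-th piece equals $F_m\cap\{\chi_m>0\}$, where $F_m=F\cap\bigcap_{i<m}\{\chi_i\le0\}$ is nonempty and satisfies (a). Let $\sigma\in(0,s_m)$, and let $w$ be given by (b) for the value $s_m+\sigma<s_{m-1}$. Then $\chi_i'(w)<0$ for $i<m$, so $w$ is an inner direction of $F_m$. Also $h'(w)=1$ and $\chi_m'(w)=\sigma$. Thus each piece is a wedge with height $h$.

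\step{2} {\it Every wedge is good.}

\smallskip
Apply Step 1 with $N=1$. Then apply it with $N=2$ to each of the new wedges, and so on. The good sets obtained are pairwise disjoint, and a point $x$ of the wedge lies in one of them as soon as $N\ge h(x)$.

\step{3} It remains to partition $X$ into wedges and one good set. Write $X=Y\oplus\R$, with $Y$ a closed hyperplane, and $x=(y,t)$. By transfinite induction choose, for as long as possible, $y_\alpha\in S_Y$ and $f_\alpha\in S_{Y^*}$ such that
$$f_\alpha(y_\alpha)=1,\qquad f_\beta(y_\alpha)\le1/2\quad(\beta<\alpha).$$
The $y_\alpha$ are distinct, so the process stops. The function $p=\sup_\alpha f_\alpha$ then satisfies $\|y\|/2\le p(y)\le\|y\|$. For $n\ge1$ put
$$\varphi_{n,\alpha}(y,t)=f_\alpha(y)-3^n(t+n),\qquad \Gamma_n=\{(y,t):p(y)\le3^n(t+n)\}.$$
The closed convex sets $\Gamma_n$ increase to $X$. The set $\Gamma_1$ is good: for large $b$, cut it by the hyperplanes $t=b,2b,3b,\dots$

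Slice $\Gamma_{n+1}$ by $(\varphi_{n,\alpha})_\alpha$. The core is $\Gamma_n$. The pieces are $F_\alpha\cap\{\varphi_{n,\alpha}>0\}$, where
$$F_\alpha=\Gamma_{n+1}\cap\bigcap_{\beta<\alpha}\{\varphi_{n,\beta}\le0\}\supset\Gamma_n.$$
Condition (a) holds for $F_\alpha$ with $h=t+n+2$. For $0<\sigma<3^n/2$ let $w=((3^n+\sigma)y_\alpha,1)$. Then $h'(w)=1$, $\varphi'_{n,\alpha}(w)=\sigma$, and
$$\varphi_{n,\beta}'(w)\le-3^n/4\quad(\beta<\alpha),\qquad \varphi'_{n+1,\beta}(w)\le-3^n\quad(\hbox{all }\beta).$$
These functionals are uniformly bounded, so $w$ is an inner direction of $F_\alpha$. Hence every piece is a wedge, and $X$ is good by Step 2. \hfill$\Box$

\section{Proof of Theorem 2}

We may assume that the norm itself is LUR, and it is enough to get diameters at most $4\varepsilon$. We shall repeatedly use the fact that a nonempty relatively open subset of a convex set with nonempty interior has nonempty interior.

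\step{1} {\it A bounded half-open body $K$ is the union of a non-overlapping family of order 2 of CCB bodies.}

\smallskip
Let $K=F\cap\bigcap_{i\le k}\{\varphi_i>0\}$ with $k\ge1$, and fix $p\in\inte K$. For each $i$ choose a non-increasing null sequence $(c_{i,n})_{n\ge0}$ in $(0,\varphi_i(p))$, in such a way that from $n-1$ to $n$ only one of these $k$ sequences changes. The CCB bodies
$$K_n=F\cap\bigcap_{i\le k}\{\varphi_i\ge c_{i,n}\}$$
increase to $K$. We have $K_n\setminus K_{n-1}=K_n\cap\{\psi>0\}$ for an affine $\psi$ with $\psi(p)<0$. If this set is nonempty, let $b>0$ be a value of $\psi$ on it. The set is then the union of the CCB bodies
$$K_n\cap\{\psi\ge b/2\},\qquad K_n\cap\{2^{-j-1}b\le\psi\le2^{-j}b\}\quad(j\ge1).$$
All these bodies, together with $K_0$, form the required family.

\step{2} For a closed ball $D$, let ${\cal H}_D$ be the family of open half-spaces $H$ with $\diam(D\cap H)\le\varepsilon$, and let $D^\circ=\inte D\cap\bigcup{\cal H}_D$. We claim that {\it every half-open body $K$ is a disjoint union of half-open bodies, each of which has diameter at most $4\varepsilon$ or misses $D^\circ$.}

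\smallskip
First note that, if we slice a half-open body and the core has nonempty interior, then the core and all nonempty pieces are half-open bodies. In particular, if $K$ meets the interior of a closed ball $B$, then $K\cap B$ is a half-open body and $K\setminus B$ is a disjoint union of half-open bodies.

If $K$ misses $\inte D$, there is nothing to prove. Otherwise, by the preceding observation, we may assume that $K\subset D$. Take a ball $B(p,\eta)\subset K$ with $0<\eta\le\varepsilon$. Slice $K$ by affine functions defining those $H\in{\cal H}_D$ that miss $B(p,\eta)$. The pieces have diameter at most $\varepsilon$, and the core $K'$ contains $B(p,\eta)$. A point of $K'\cap D^\circ$ lies in some $H\in{\cal H}_D$ that meets $B(p,\eta)$, so it belongs to $B(p,2\varepsilon)$. Splitting $K'$ by the ball $B(p,2\varepsilon)$ proves the claim.

\step{3} Enumerate the balls centered at $0$ with positive rational radius as $(D_n)$. Then $X=\bigcup_nD_n^\circ$. Indeed, $0\in D_n^\circ$ if $D_n$ is small. If $x\ne0$, take $f\in S_{X^*}$ with $f(x)=\|x\|$. Since the norm is LUR, there is $\eta>0$ such that $\|y\|\le\|x\|+\eta$ and $f(y)>\|x\|-\eta$ imply $\|y-x\|\le\varepsilon/2$. So $x\in D_n^\circ$ whenever the radius of $D_n$ lies in $(\|x\|,\|x\|+\eta)$.

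Start from the trivial partition $\{X\}$. At stage $n$ apply Step 2, with $D=D_n$, to each member of the current partition whose diameter exceeds $4\varepsilon$. After stage $n$, each point of $D_n^\circ$ lies in a member of diameter at most $4\varepsilon$, and this member is never changed again. So $X$ is a disjoint union of half-open bodies of diameter at most $4\varepsilon$. Step 1 completes the proof. \hfill$\Box$

\section{Proof of Theorem 3}

Suppose that $\dim X>m$. A point is {\it regular} if some neighborhood of it meets only finitely many tiles, and {\it singular} otherwise. The set $\Sigma$ of singular points is closed.

\step{1} Fix $S\in\tau$ and a closed linear hyperplane $E$ of $X$. For $z\in S$ consider the linear subspace
$$L(z)=\{w\in E:\ z\pm\lambda w\in S\hbox{ for some }\lambda>0\}.$$
{\it If $z$ is regular, then $L(z)$ is closed and has codimension at most $m$ in $X$.}

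\smallskip
Let $S_1,\dots,S_l$ be the other tiles containing $z$, so that $l\le m-1$. Together with $S$ they cover an open ball $V$ around $z$. Choose non-constant affine functions $\theta_i$ with $\theta_i\ge0$ on $S$ and $\theta_i\le0$ on $S_i$; then $\theta_i(z)=0$. The convex set $\bigcap_i\{\theta_i>0\}$ contains $\inte S$, and its intersection with $V$ is contained in $S$. Taking closures, we get $V\cap\bigcap_i\{\theta_i\ge0\}\subset S$. Hence $L(z)\supset E\cap\bigcap_i\ker\theta_i'$, as required.

\step{2} {\it Let $y\in S$ and $\rho_1,\dots,\rho_m>0$. Assume that all points of $S\cap(y+E)$ within distance $\rho_1+\dots+\rho_m$ of $y$ are regular. Then there are $j\le m$, $z\in S$ and a closed subspace $L$ of codimension at most $m$ such that}
$$\|z-y\|\le\rho_1+\dots+\rho_{j-1},\qquad z+\rho_jB_L\subset S.$$

Put $z_1=y$, and suppose that $z_j$ has been defined. If $z_j+\rho_jB_{L(z_j)}\subset S$, we stop. Otherwise choose $v\in\rho_jB_{L(z_j)}$ with $z_j+v\notin S$, and let $z_{j+1}$ be the last point of $S$ on the segment from $z_j$ to $z_j+v$. The point $z_j$ is in the relative interior of a segment of $S$ ending at $z_{j+1}$. By convexity, $L(z_{j+1})\subset L(z_j)$, and the inclusion is strict because $v\notin L(z_{j+1})$. By Step 1 all these subspaces have codimension between $1$ and $m$. So we stop at some $j\le m$.

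\step{3} If $\Sigma=\emptyset$, Step 2 with all $\rho_j>\diam S$ gives a contradiction, since $L\ne\{0\}$. Thus $\Sigma\ne\emptyset$. As $X$ is separable, $\tau$ is countable. By Baire's theorem there are $T\in\tau$, $x\in\Sigma$ and $r>0$ such that $\Sigma\cap B(x,r)\subset T$.

Fix $0<\varepsilon<\delta/18$; note that $\delta\le1/2$. Let $\rho_j=(2/\varepsilon)^j\rho_0$, where $\rho_0>0$ is so small that $2\rho_m\le r$. Then $\rho_0+\dots+\rho_{j-1}\le\varepsilon\rho_j$.

Infinitely many tiles $S\ne T$ have an interior point $y$ with $\|y-x\|<\rho_0$. For each of them choose a non-constant affine $\theta$ with $\theta\ge0$ on $S$ and $\theta\le0$ on $T$, and let $E=\ker\theta'$. Since $\theta(y)>0$, the set $y+E$ misses $T$, and Step 2 applies. The same index $j$ occurs for infinitely many $S$. After a translation and a dilation we may assume that $x=0$ and $\rho_j=1$.

We have thus found distinct tiles $S_1,S_2,\dots$, points $z_n$, and closed subspaces $L_n$ of codimension at most $m$, such that
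$$\|z_n\|\le\varepsilon,\qquad z_n+B_{L_n}\subset S_n.$$
In particular $\diam S_n\ge2$. The tile $S_n$ contains a ball of radius $\delta\diam S_n$. Shrinking that ball towards $z_n$ by the factor $1/\diam S_n$, we obtain
$$B(c_n,\delta)\subset S_n,\qquad\|c_n\|\le2.$$

\step{4} For $i<k$ choose $f_{ik}\in S_{X^*}$ and $b_{ik}\in\R$ with $f_{ik}\le b_{ik}$ on $S_i$ and $f_{ik}\ge b_{ik}$ on $S_k$. Evaluating at $z_i$ and $z_k$ gives $|b_{ik}|\le\varepsilon$. Consequently
\begin{equation}\label{sep}
f_{ik}(c_i)\le\varepsilon-\delta,\qquad f_{ik}(c_k)\ge\delta-\varepsilon,
\end{equation}
and the restrictions of $f_{ik}$ to $L_i$ and to $L_k$ have norm at most $2\varepsilon$. By the Hahn--Banach theorem, $f_{ik}$ is within $2\varepsilon$ of some $g_{ik}\in L_i^\perp$ and of some $h_{ik}\in L_k^\perp$. Both have norm at most 2.

Since $\dim L_n^\perp\le m$, the ball of radius 2 in $L_n^\perp$ can be split into $M$ numbered sets of diameter at most $\delta/4$, where $M$ does not depend on $n$. Color the pair $i<k$ by the numbers of the sets containing $g_{ik}$ and $h_{ik}$. By Ramsey's theorem there are $i<j<k$ such that all three pairs have the same color. Then
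$$\|f_{ij}-f_{ik}\|\le4\varepsilon+\delta/4,\qquad\|f_{ik}-f_{jk}\|\le4\varepsilon+\delta/4.$$
Together with (\ref{sep}), this gives
$$2\delta-2\varepsilon\le(f_{ij}-f_{jk})(c_j)\le16\varepsilon+\delta,$$
contrary to the choice of $\varepsilon$. \hfill$\Box$

\section{Proof of Theorem 4}

We first partition $X$ into half-open bodies of uniform size. This is done in Steps 1 and 2 for case (i), and in Step 3 for case (ii). In Step 4 the partition is refined to a point-finite tiling.

\step{1} Assume (i), and let $Z\subset X^*$ be a separable subspace with $Z^*$ non-separable. By Riesz's lemma, $S_{Z^*}$ contains an uncountable set whose points are at mutual distances greater than $9/10$. Extend its members to norm-one elements of $X^{**}$, and call the resulting set $P$. Since $Z$ is separable, after passing to an uncountable subset of $P$ we may assume that some $h\in B_Z$ satisfies $p(h)>9/10$ for all $p\in P$.

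We claim that, {\it for every uncountable $A\subset P$ and every $y\in S_X$, there is $f\in X^*$ with $\|f\|\le11$ and $f(y)\ge1$ such that both sets}
$$\{p\in A:p(f)>1\},\qquad\{p\in A:p(f)<-1\}$$
{\it are uncountable.}

\smallskip
We begin with the condensation-point argument familiar from the tree construction in \cite{St}. On $P$, the topology of pointwise convergence on $Z$ is separable and metrizable. So $A$ contains two distinct condensation points $p,q$ of $A$. Choose $g\in B_Z$ with $p(g)-q(g)>9/10$, and put
$$b=\frac{p(g)+q(g)}{p(h)+q(h)},\qquad g_1=5(g-bh)\in Z.$$
We have $|p(g)+q(g)|<11/10$, so $|b|<1$ and $\|g_1\|\le10$. Moreover $q(g_1)=-p(g_1)$, and
$$2p(g_1)=p(g_1)-q(g_1)>5\,(9/10-1/10)=4.$$
Hence uncountably many members of $A$ are greater than $2$ at $g_1$, and uncountably many are less than $-2$. This property is preserved if $g_1$ is replaced by $-g_1$, so we may assume that $g_1(y)\ge0$. Now take $f=g_1+y^*$, where $y^*\in S_{X^*}$ and $y^*(y)=1$.

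\step{2} By a {\it cell} we mean a nonempty intersection $K$ of finitely many half-spaces of the form $\{l_i\ge a_i\}$ or $\{l_i>a_i\}$, with $l_i\in X^*$ and $\|l_i\|\le11$, for which there is an uncountable $A\subset P$ such that
$$p(l_i)>1\qquad\hbox{for all }p\in A\hbox{ and all }i.$$
The space $X$ is a cell, defined by no half-spaces.

{\it If a cell $K$ meets $B(c,1)$, then $K$ is the disjoint union of a family of cells and one half-open body $C$ such that $C\supset K\cap B(c,1)$, $C$ contains a ball of radius $1/11$, and $\diam C\le66$.}

\smallskip
Let $(y_j)_{j\ge1}$ be dense in $S_X$, and put $A_0=A$. Recursively, let $f_j$ be given by Step 1 for $A_{j-1}$ and $y_j$, and put
$$A_j=\{p\in A_{j-1}:p(f_j)<-1\},\qquad A_j^+=\{p\in A_{j-1}:p(f_j)>1\}.$$
Slice $K$ by the functions $x\mapsto f_j(x-c)-33$. The $j$-th piece is defined by the functionals $l_i$ together with $-f_1,\dots,-f_{j-1},f_j$. Every member of $A_j^+$ is greater than 1 at all of them. So each nonempty piece is a cell.

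By the density of $(y_j)$, we have $\|v\|\le\sup_jf_j(v)\le11\|v\|$ for all $v\in X$. Thus the core $C$ satisfies
$$K\cap B(c,3)\subset C\subset B(c,33).$$
By Goldstine's theorem there is $u\in B_X$ with $l_i(u)>1$ for all the finitely many $i$. If $x\in K\cap B(c,1)$, then $B(x+u,1/11)\subset K\cap B(c,3)$. This proves the assertion.

\smallskip
Now let $(c_n)$ be dense in $X$, and start from the cell $X$. At stage $n$, split in this way each remaining cell that meets $B(c_n,1)$, and set the cores aside. After stage $n$, the ball $B(c_n,1)$ is covered by cores. So the cores partition $X$. After a dilation, {\it $X$ is a disjoint union of half-open bodies, each containing a ball of radius 1 and having diameter at most $726$.}

\step{3} We prove the last statement for $X=\ell_2$, with $42$ in place of $726$. Let $(e_k)$ be the unit vector basis, and let $Q_k$, $k\ge0$, be the orthogonal projection onto the closed span of $\{e_i:i>k\}$. For $k\ge1$ let $(v_{k,j})_j$ enumerate a maximal set of unit vectors in $Q_kX$ with mutual inner products at most $1/2$. By maximality, $p_k(x)=\sup_j\langle v_{k,j},x\rangle$ lies between $\|Q_kx\|/2$ and $\|Q_kx\|$. The closed convex sets
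$$C_k=\{x:\ |x_i|+p_i(x)\le10\hbox{ for all }i>k\}\qquad(k\ge0)$$
satisfy
$$\{\|Q_kx\|\le7\}\subset C_k\subset\{\|Q_kx\|\le20\},$$
and they increase to $X$. The body $C_0$ will be one member of the partition.

For $k\ge1$, the set $C_k\setminus C_{k-1}$ is the disjoint union of the sets
$$C_k\cap\{10j<\pm x_k\le10(j+1)\}\qquad(j\ge1)$$
and of the pieces obtained by slicing $C_k\cap\{0\le x_k\le10\}$ and $C_k\cap\{-10\le x_k<0\}$ by the functions $\pm x_k+\langle v_{k,j},x\rangle-10$, with the corresponding sign. The former sets contain the unit balls centered at $\pm(10j+5)e_k$. The latter contain the unit balls centered at $\pm5.5\,e_k+6v_{k,j}$, because $11.5-\sqrt2>10>8.5+\sqrt2$. All these sets are half-open bodies, and membership in them does not depend on $x_1,\dots,x_{k-1}$.

For $k\ge2$, partition the Euclidean space $\R^{k-1}$ into the Voronoi cells of a maximal $3$-separated sequence, giving ties to the smallest index. These are half-open bodies of diameter at most 6, each containing a unit ball. Split each of the sets above according to the Voronoi cell that contains $(x_1,\dots,x_{k-1})$. For every $k\ge1$ we end up with half-open bodies that contain unit balls and have diameter at most $(6^2+10^2+40^2)^{1/2}<42$.

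\step{4} {\it Let $X$ be separable and infinite-dimensional, and let $K\subset X$ be a bounded half-open body containing a ball of radius 1. Then $K$ is the union of a point-finite non-overlapping family of CCB bodies, each containing a ball of radius $1/20$.}

\smallskip
We may assume that $B_X\subset K=F\cap\bigcap_{i\le n}\{t_i>0\}$, with $n\ge1$ and $t_i(0)=1$. Then $|t_i(x)-1|\le\|x\|$ for all $x$. Fix a dense sequence in $X$. Recursively choose $z_k\in S_{X^*}$ and $v_k\in2B_X$ such that $z_k(v_k)=1$, and $z_k$ vanishes on $v_1,\dots,v_{k-1}$ and on the first $k$ terms of the dense sequence. Then $z_k(x)\to0$ for every $x$.

Let $i(k)$ take each of the values $1,\dots,n$ infinitely often, and put
$$\theta_k=t_{i(k)}-\frac1{20k},\qquad E_k=F\cap\bigcap_{j\ge k}\{\theta_j\ge8|z_j|\}.$$
The sets $E_k$ are closed, convex, increasing and contained in $K$. For each $x\in K$,
\begin{equation}\label{strict}
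\theta_k(x)>8|z_k(x)|\qquad\hbox{for all large }k.
\end{equation}
So $K=\bigcup_kE_k$, and $K$ is the union of $E_1$ and the closed convex sets
$$T_k^\pm=E_{k+1}\cap\{\pm z_k\ge0\}\cap\{\theta_k\le\pm8z_k\}\qquad(k\ge1).$$
By (\ref{strict}) this family is point-finite. It is non-overlapping: $T_k^+\cap T_k^-\subset\ker z_k$, and $T_k^\pm$ meets $E_k$, which contains all the earlier members, only in the hyperplane $\{\theta_k=\pm8z_k\}$.

Clearly $B(0,1/20)\subset E_1$. If $x\in B(\pm v_k/4,1/20)$, then $\|x\|\le11/20$. Hence $x\in F$, and $8/20\le\theta_j(x)\le31/20$ for all $j$. Moreover
$$8|z_j(x)|\le8/20\quad(j>k),\qquad\pm8z_k(x)\ge32/20.$$
Therefore $B(\pm v_k/4,1/20)\subset T_k^\pm$, which proves the assertion.

\smallskip
Apply this to each member of the partition from Step 2 or Step 3, and dilate by the factor 20. The result is a point-finite tiling whose tiles contain unit balls and have diameter at most $20\cdot726<15000$. \hfill$\Box$

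\bigskip\bigskip

\noindent{\bf Remark}\ \ In a separable space, order 2 in Theorems 1 and 2 cannot be lowered to 1. Indeed, by Sierpi\'nski's theorem a segment is not the union of countably many, and at least two, pairwise disjoint nonempty closed sets. So Theorems 1--3 settle the matter of finite order in infinite-dimensional separable Banach spaces: either bound on the size is compatible with order 2, and the two together are compatible with no finite order.

Two questions remain open. We do not know whether Theorem 2 holds in every non-separable Banach space. Nor do we know whether every separable Banach space has a normal tiling. Any counterexample must have a bidual with the RNP, and the spaces $\ell_p$ with $1<p<\infty$, $p\ne2$, are still undecided.

\end{document}
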